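\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,shuffle,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\sh}{\mathbin{\shuffle}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\hcS}{\widehat{\mathcal{S}}}
\newcommand{\hcA}{\widehat{\mathcal{A}}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bx}{\mathbf{x}}
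\newcommand{\bV}{\mathbf{V}}
\newcommand{\ilp}{\boldsymbol{p}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ncjump}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator*{\Res}{Res}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\title{A transfer theorem for $(s,t)$-adic symmetric multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 39A06.}
\keywords{symmetric multiple zeta values, Kaneko--Zagier conjecture, binomial sums, difference equations}

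\begin{document}
\begin{abstract}
Hirose and Kawamura proved a shuffle relation, a duality and a cyclic sum formula for $(s,t)$-adic symmetric multiple zeta values. We show that these are instances of a single principle. Every identity among finite nested sums of hypergeometric type that holds for almost all prime lengths gives a relation among $(s,t)$-adic symmetric multiple zeta values. Conversely, every motivic relation of hypergeometric type arises in this way. The first statement is predicted by the refined Kaneko--Zagier conjecture, and we prove it unconditionally.
\end{abstract}
\maketitle

\section{Introduction}
An \emph{index} is a possibly empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers, and $\wt(\bk)$ is the sum of its entries. We identify $\bk$ with the word $z_{\bk}\coloneqq z_{k_1}\cdots z_{k_r}$ in $\fH^1\coloneqq\bbQ\langle z_1,z_2,\dots\rangle$, and extend functions of an index linearly and continuously. Let $\zeta(\bk)$ be the multiple zeta value (MZV) $\sum_{0<n_1<\dots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}$, shuffle-regularized so that $\zeta(1)=0$. If a rational function $f(x)$ has the expansion $\sum_{k\ge1}c_kx^{-k}$ at infinity, we write $[f]\coloneqq\sum_{k\ge1}c_kz_k$. In this notation, the \emph{$(s,t)$-adic symmetric multiple zeta value} (SMZV) of Hirose--Kawamura \cite{HK} is the power series
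\begin{equation}\label{eq:def}
\zeta^{s,t}_{\hcS}(\bk)\coloneqq\sum_{i=0}^{r}\zeta\bigl([(s+x)^{-k_1}]\cdots[(s+x)^{-k_i}]\bigr)\,\zeta\bigl([(t-x)^{-k_r}]\cdots[(t-x)^{-k_{i+1}}]\bigr)\bmod\zeta(2).
\end{equation}
The case $s=0$ is the $t$-adic SMZV. Let $\oH$ be the algebra of motivic MZVs modulo $\zeta^{\fm}(2)$. The same formula defines $\zeta^{s,t}_{\fm}(\bk)\in\oH\jump{s,t}$, and the period map sends it to $\zeta^{s,t}_{\hcS}(\bk)$.

The main theorems of \cite{HK} are the harmonic product formula and three families of linear relations: the shuffle relation, the duality and the cyclic sum formula. Each family has its own proof. The infinite series occurring in all three belong to the following class, and our aim is to determine all motivic relations in this class.

\begin{Def}[Series of hypergeometric type]\label{def:R}
Below, $\ell_i$ and $\ell_i'$ denote elements of $\bbQ s+\bbQ t$. Let $\cF$ be the $\bbQ[s,t]$-span of the products $\prod_{i=1}^m(x-\ell_i)^{-1}$ with $m\ge1$. A \emph{ratio} is a function $h(x)=\prod_{i=1}^m(x-\ell_i')/(x-\ell_i)$ with $m\ge0$, and we put $\langle h\rangle\coloneqq\sum_{n\ge0}[h-1]^n$. Let $\fR\subset\fH^1\jump{s,t}$ be the $\bbQ[s,t]$-span of the series
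\begin{equation}\label{eq:W}
W=\langle h_0\rangle[f_1]\langle h_1\rangle\cdots[f_r]\langle h_r\rangle\qquad(r\ge0,\ f_i\in\cF,\ h_i\text{ ratios}).
\end{equation}
For a positive integer $N$ prime to the denominators in the linear forms, the \emph{truncated sum} of $W$ is
\[
S_N(W)\coloneqq\sum_{s=x_0<x_1<\dots<x_r<x_{r+1}=t}\ \prod_{i=1}^{r}f_i(x_i)\prod_{i=0}^{r}\ \prod_{x_i<y<x_{i+1}}h_i(y)\ \in\bbQ(s),
\]
where $t=s+N$ and the variables run over $s+\bbZ$. We extend $S_N$ linearly to $\fR$.
\end{Def}

Thus the $S_N(W)$ are nested sums of rational functions and quotients of Pochhammer symbols. With $s=0$ they include the multiple harmonic sums, $\sum_n\binom Nn^4$, and the Ap\'ery numbers. Our main result is the following.

\begin{Thm}[$(s,t)$-adic transfer theorem]\label{main}
For $W\in\fR$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $S_p(W)=0$ for all but finitely many primes $p$.
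\item $\zeta^{s,t}_{\fm}(W)=0$.
\end{enumerate}
In particular, {\rm(i)} implies $\zeta^{s,t}_{\hcS}(W)=0$. For each fixed integer $a$, the same assertions hold with $s=ap$ in {\rm(i)} and with $(s,t)=(au,(a+1)u)$ in the zeta values, where $u$ is an indeterminate.
\end{Thm}

\begin{Cor}[Polynomial relations]\label{poly}
Let $W_1,\dots,W_k\in\fR$. If a polynomial over $\bbQ[s,t]$ vanishes at $(S_p(W_i))_i$, with $t=s+p$, for all but finitely many primes $p$, then it vanishes at $(\zeta^{s,t}_{\hcS}(W_i))_i$.
\end{Cor}

The corollary combines Theorem \ref{main} with the harmonic relation \cite[Theorem 1.2]{HK}. The three linear families \cite[Theorems 1.3--1.5]{HK} are special cases of Theorem \ref{main}, and condition (i) takes only a few lines to check for each of them.

Under (i), the series $W$ gives a relation among $\ilp$-adic finite MZVs, so the refined Kaneko--Zagier conjecture \cite[Conjecture 4.3]{OSY} predicts $\zeta^{s,t}_{\hcS}(W)=0$. To our knowledge, symmetric counterparts of such relations have so far been obtained one family at a time, as in \cite{OSY,HK,HMS}, or by first finding a $q$-analogue \cite{BTT,TT}. Seki \cite{Se} computes relations common to both sides modulo any fixed power of $t$. The closest earlier work is that of Rosen \cite{R}, who attaches motivic lifts to nested binomial sums by expanding them in multiple harmonic sums. The uniqueness of these lifts is deduced there from a period conjecture. Theorem \ref{main} shows, with no conjecture, that the lift of a sequence $(S_p(W))_p$ does not depend on the formula $W\in\fR$ used for it.

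The implication (ii)$\Rightarrow$(i) follows from theorems of Jarossay \cite{J} and Chatzistamatiou \cite{C}, much as in \cite{R}. The new part is (i)$\Rightarrow$(ii). We prove that the identities among truncated sums are stable under the motivic Galois group. It is enough to treat Brown's single-valued element \cite{B2}. For this we construct an analogue, for difference equations, of his single-valued polylogarithms, and we bound it polynomially in the length of the sum.

Section \ref{sec:prelim} recalls the motivic facts we use and restates the problem in a finite-dimensional algebra. The single-valued solutions are built in Section \ref{sec:sv}, and (i)$\Rightarrow$(ii) is proved in Section \ref{sec:transfer}. Section \ref{sec:app} contains the applications. The converse and the meaning of the theorem for finite MZVs are treated in Section \ref{sec:finite}.

\section{Preliminaries}\label{sec:prelim}
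\subsection{Truncated sums and translation}
The sum $S_N(W)$ depends only on the series $W$. Indeed, keep $t$ independent of $s$ and replace the points $s+n$ ($0<n<N$) by independent variables $\xi_n$. The resulting rational function has as its expansion in $s,t$ the image of $W$ under
\begin{equation}\label{eq:qsym}
z_{\bk}\longmapsto\sum_{0<n_1<\dots<n_r<N}\xi_{n_1}^{-k_1}\cdots\xi_{n_r}^{-k_r}.
\end{equation}
By linearity, \eqref{eq:def} remains true when the functions $x^{-k_i}$ are replaced by any $f_i\in\cF$. This gives the translation formula
\begin{equation}\label{eq:transl}
\zeta^{s,t}_{\fm}([f_1(x)]\cdots[f_r(x)])=\zeta^{0,t-s}_{\fm}([f_1(x+s)]\cdots[f_r(x+s)]).
\end{equation}

\subsection{Generating series and the motivic Galois group}
Put $X_{\bk}\coloneqq X_1X_0^{k_1-1}\cdots X_1X_0^{k_r-1}$, and write $(\Theta\mid w)$ for the coefficient of a word $w$ in a series $\Theta$. Let $\Phi\in\bbR\ncjump{X_0,X_1}$ be the group-like series without linear terms such that $(\Phi\mid X_{\bk})=\zeta(\bk)$, and let $\Psi\coloneqq\Phi X_1\Phi^{-1}$. Define $\Phi^{\fm}$ and $\Psi^{\fm}$ over $\oH$ in the same way. The computation of \cite[Proposition 2.10]{HK}, with $X_0$ replaced by $-X_0$, uses only the shuffle product and gives
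\begin{equation}\label{eq:gen}
\zeta^{s,t}_{\fm}(\bk)=\sum_{m,n\ge0}(\Psi^{\fm}\mid X_0^mX_{\bk}X_1X_0^n)s^mt^n.
\end{equation}
We also need an exact version. Let $L(x)=1+\sum_{k\geq1}\Lambda_kx^{-k}$ with non-commuting $\Lambda_k$, and put $\Lambda_{\bk}\coloneqq\Lambda_{k_1}\cdots\Lambda_{k_r}$. Then, coefficientwise,
\begin{multline}\label{eq:RS}
\lim_{n\to\infty}L(s+1)\cdots L(s+n)\,e^{\pm\pi i\Lambda_1}L(t-n)\cdots L(t-1)\\
=\sum_{\bk}\sum_{m,n\ge0}\Bigl(\frac{e^{\pm2\pi i\Psi}-1}{\pm2\pi i}\Bigm|X_0^mX_{\bk}X_1X_0^n\Bigr)s^mt^n\Lambda_{\bk}.
\end{multline}
Indeed, by the definition of harmonic regularization, the coefficient of $\Lambda_{\bk}$ on the left is the value denoted by $\zeta^{s,t,\ast}_{\hcS}(\bk;\pm\pi i/2,\mp\pi i/2)$ in \cite{HK}. So \eqref{eq:RS} is \cite[Proposition 2.10 and Remark 5.2]{HK}, together with its complex conjugate.

Let $U$ be the unipotent radical of the de Rham Galois group of mixed Tate motives over $\bbZ$. It is a graded pro-unipotent group over $\bbQ$. We use the following facts from \cite{DG}, \cite[\S2]{B1} and \cite{B2}.
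\begin{enumerate}[(U1)]
\item $U$ acts on $\bbQ\ncjump{X_0,X_1}$, compatibly with the gradings, by automorphisms $X_0\mapsto X_0$, $X_1\mapsto\Phi_gX_1\Phi_g^{-1}$. The algebra $\oH$ embeds in $\mathcal O(U)$ so that $\Phi^{\fm}$ becomes the function $g\mapsto\Phi_g$.
\item The abelianization of $U$ is $\prod_{n\ge1}\mathbb G_a$, with coordinates $(\Phi_g\mid X_1X_0^{2n})$ of weight $2n+1$.
\item There is an element $\sv\in U(\bbR)$ which sends $-\Psi(-X_0,-X_1)$ to $\Psi$, and $(\Phi_{\sv}\mid X_1X_0^{2n})=2\zeta(2n+1)$.
\end{enumerate}

Let $\fI\subset\bbQ\langle X_0,X_1\rangle$ be the two-sided ideal generated by $X_1$. Put $\Psi_u\coloneqq u^{-1}\Psi(uX_0,uX_1)$, and similarly $\Psi^{\fm}_u$. For $g\in U$, let $g_u$ be the substitution that fixes $X_0$ and sends $X_1$ to $u^{-1}(gX_1)(uX_0,uX_1)$. After extension of scalars, $g_u$ is an automorphism of $\fI\jump{u}$ congruent to the identity modulo $u$. By (U3),
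\begin{equation}\label{eq:sv}
\sv_u(\Psi_{-u})=\Psi_u.
\end{equation}

\subsection{Reduction to a finite-dimensional algebra}\label{subsec:A}
Fix a finite set $\cB\subset\bbQ$ containing $0$ and $1$, and positive integers $D,d,M$ with $M\cB\subset\bbZ$. Fix also a non-empty finite set $\Sigma$ of functions
\[
h(y)=\prod_{\beta\in\cB}(y-\beta)^{m_\beta}\qquad\Bigl(m_\beta\in\bbZ_{\ge-D},\ \sum_\beta m_\beta=0\Bigr).
\]
In the free associative $\bbQ$-algebra on symbols $T_{\beta,k}$ ($\beta\in\cB$, $1\le k\le D$), consider
\[
L(y)\coloneqq1+\sum_{\beta,k}\frac{T_{\beta,k}}{(y-\beta)^k}=1+\sum_{k\ge1}\Lambda_ky^{-k}.
\]
Each $h\in\Sigma$ defines a character sending $L$ to $h$. Let $\mathfrak a$ be the intersection of the kernels of these characters, let $A$ be the quotient by $\mathfrak a^d$, and let $\fn\coloneqq\mathfrak a/\mathfrak a^d$. Then $A$ is finite-dimensional, $\fn$ is nilpotent and $A/\fn=\bbQ^\Sigma$. The elements $\Lambda_{\bk}$ span $A$, and the $A$-valued functions $L(y)^{\pm1}$ have poles only in $\cB$. For $N$ and $c$ prime to $M$, put
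\[
P_N\coloneqq L\Bigl(\frac1N\Bigr)L\Bigl(\frac2N\Bigr)\cdots L\Bigl(\frac{N-1}N\Bigr)\in A,\qquad E_c\coloneqq\operatorname{span}\{P_N\mid N\ge1,\ N\equiv c\bmod M\}.
\]
Define linear maps $\varpi_{y,y'}\colon\fI\to A[y,y']$ by $X_0^mX_{\bk}X_1X_0^n\mapsto y^m(y')^n\Lambda_{\bk}$, and let $\varpi\coloneqq\varpi_{0,1}$. By \eqref{eq:gen},
\begin{equation}\label{eq:varpi}
\varpi(\Psi^{\fm}_u)=\sum_{\bk}u^{\wt(\bk)}\zeta^{0,u}_{\fm}(\bk)\Lambda_{\bk}.
\end{equation}

\begin{Lem}\label{reduction}
Let $W\in\fR$ and $a\in\bbZ$. There are data as above, and a linear form $\lambda(u)$ on $A$ with coefficients in $\bbQ[u,u^{-1}]$, such that
\[
S_N(W)|_{s=aN}=\lambda(N)P_N\quad(\gcd(N,M)=1),\qquad\zeta^{au,(a+1)u}_{\fm}(W)=\lambda(u)\varpi(\Psi^{\fm}_u).
\]
\end{Lem}
\begin{proof}
Suppose first that $W$ is as in \eqref{eq:W}, where the $f_i$ are products of factors $(x-\ell)^{-1}$, with $j$ factors in all. Write $\tilde f(y)$ for $f(a+y)$ evaluated at $(s,t)=(a,a+1)$. Let $\mathbf L(y)$ be the bidiagonal matrix with diagonal $\tilde h_0,\dots,\tilde h_r$ and superdiagonal $\tilde f_1,\dots,\tilde f_r$. If $\cB,D,\Sigma,d$ are large enough, there is a representation of $A$ sending $L$ to $\mathbf L$, because $\mathfrak a$ goes to strictly upper triangular matrices. Let $\lambda(u)$ be $u^{-j}$ times its upper right entry.

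The first formula follows by multiplying the matrices. For the second, note that the upper right entry of $\sum_n[\mathbf L(x/u)-1]^n$ is the product \eqref{eq:W} formed from $\tilde h_i(x/u)$ and $\tilde f_i(x/u)$, and apply \eqref{eq:transl} and \eqref{eq:varpi}. One algebra $A$ serves for finitely many such $W$, so the general case follows by linearity.
\end{proof}

\begin{Lem}\label{graded}
Let $\mu(u)$ be a linear form on $A$ with coefficients in $\bbC(u)$. If $\mu(N)P_N=0$ for all large $N\equiv c\bmod M$, then $\mu(u)$ vanishes on $E_c$.
\end{Lem}
\begin{proof}
After clearing denominators and expanding in a $\bbQ$-basis of $\bbC$, we may assume that the coefficients lie in $\bbQ[u]$. Fix $N\equiv c$, and let $p\equiv1\bmod M$ be a large prime. In a fixed basis of $A$ we have $L(n/pN)\equiv1\bmod p$ for $p\nmid n$. Hence $P_{pN}\equiv P_N$, and $0=\mu(pN)P_{pN}\equiv\mu(0)P_N\bmod p$. As $p$ is arbitrarily large, $\mu(0)P_N=0$. Now repeat with $(\mu(u)-\mu(0))/u$.
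\end{proof}

\section{Single-valued solutions of difference equations}\label{sec:sv}
We keep the data of Section \ref{subsec:A}, and extend scalars to $\bbC$ without changing the notation. Let $R\coloneqq\Lambda_1$, with Jordan decomposition $R=R_{\mathrm{ss}}+R_{\mathrm n}$. Its eigenvalues are the numbers $-\sum_\beta m_\beta\beta\in M^{-1}\bbZ$. In this section $u$ is a complex parameter.

\subsection{Canonical solutions}
We recall Birkhoff's theory \cite{Bi} (see also \cite[\S4]{GT}) for the equation
\begin{equation}\label{eq:diff}
Y(x+1)=Y(x)L(x/u).
\end{equation}
There is a unique formal solution $x^{uR}G_u(x)$ with $G_u\in1+x^{-1}A(u)\jump{x^{-1}}$. The coefficient of $x^{-j}$ is found by inverting $u\operatorname{ad}R-j$. Let $G^K_u$ be the truncation of $G_u$ after the term $x^{-K}$, and put
\begin{align*}
F_u(x)&\coloneqq\lim_{n\to\infty}(x+n)^{uR}G^K_u(x+n)L\Bigl(\frac{x+n-1}u\Bigr)^{-1}\cdots L\Bigl(\frac xu\Bigr)^{-1},\\
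B^\pm_u(x)&\coloneqq e^{\pm\pi iuR}\lim_{n\to\infty}(n-x)^{uR}G^K_u(x-n)L\Bigl(\frac{x-n}u\Bigr)\cdots L\Bigl(\frac{x-1}u\Bigr).
\end{align*}
Here $K$ is large in terms of $|u|$, so that consecutive terms differ by a factor $1+O(n^{-3/2})$. For small $u$ one may take $K=0$. These are solutions of \eqref{eq:diff}, meromorphic in $(u,x)\in\bbC^2$.

For $u\notin\bbR$, the function $x^{-uR}F_u(x)$ is asymptotic to $G_u(x)$ in every right half-plane, with $|\arg x|<\pi$. The same holds for $x^{-uR}B^\pm_u(x)$ in every left half-plane, with $|\arg x\mp\pi|<\pi$. Therefore $C^\pm_u\coloneqq B^\pm_uF_u^{-1}$ has period $1$, and
\begin{equation}\label{eq:limits}
C_u^\pm(x)\to1\quad(x\to\pm i\infty),\qquad C_u^\pm(x)\to e^{\pm2\pi iuR}\quad(x\to\mp i\infty).
\end{equation}
For $\bx=(x_1,\dots,x_r)$ with $r\ge0$, define
\[
V^\pm_u(\bx)\coloneqq F_u(1)^{-1}C^\pm_u(x_1)\cdots C^\pm_u(x_r)B^\pm_u(u).
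\]
Let $\theta^\pm_u$ be the automorphism of $\fI\jump{u}$ given by $X_0\mapsto X_0$ and $X_1\mapsto(e^{\pm2\pi iu\Psi_u}-1)/(\pm2\pi iu)$.

\begin{Lem}\label{taylor}
For every index $\bk=(k_1,\dots,k_r)$, the function
\[
I_u^\pm(\bk)\coloneqq\frac1{(2\pi i)^r}\oint\!\cdots\!\oint V^\pm_u(uy_1,\dots,uy_r)\prod_{j=1}^ry_j^{k_j-1}dy_j
\]
is holomorphic near $u=0$, with Taylor series $\varpi(\theta^\pm_u(X_{\bk}X_1))$. Here each $y_j$ runs over a circle centred at $0$ enclosing $\cB$. In particular $I^\pm_0(\bk)=\Lambda_{\bk}$.
\end{Lem}
\begin{proof}
The function $Z(y,y')\coloneqq F_u(uy+1)^{-1}B^\pm_u(uy')$ is holomorphic for bounded $y,y'$ and small $u$. By \eqref{eq:RS}, with $(s,t,\Lambda_k)$ replaced by $(uy,uy',u^k\Lambda_k)$, its Taylor series in $u$ is $\varpi_{y,y'}(\theta_u^\pm X_1)$. Since $C_u^\pm(uy)=B_u^\pm(uy)L(y)F_u(uy+1)^{-1}$, we have
\[
V^\pm_u(uy_1,\dots,uy_r)=Z(0,y_1)L(y_1)Z(y_1,y_2)\cdots L(y_r)Z(y_r,1).
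\]
It remains to apply the identity
\[
\varpi_{y,y'}(vX_0^{k-1}v')=\frac1{2\pi i}\oint\varpi_{y,w}(v)\,L(w)\,\varpi_{w,y'}(v')\,w^{k-1}dw\qquad(v,v'\in\fI),
\]
which is immediate for words.
\end{proof}

By the lemma, the vectors $V^+_{u_0}(\bx)$ with $x_j\notin\bbZ$ span $A$ for a small $u_0\ne0$. Choose tuples $\bx^{(1)},\dots,\bx^{(\dim A)}$ that give a basis. Let $\bV^\pm(u)$ be the square matrix with columns $V_u^\pm(\pm\bx^{(j)})$. It is meromorphic in $u\in\bbC$. We define a meromorphic family of linear endomorphisms of $A$ by
\begin{equation}\label{eq:P}
\cP(u,u')\coloneqq\bV^-(u')\bV^+(u)^{-1}.
\end{equation}

\subsection{Construction of the single-valued solution}
The two factors of $\cP$ have infinitely many poles and exponential growth in general. We now show that both phenomena cancel when $u'$ is close to $\bar u$. For a large constant $u_1$, put
\[
\cD\coloneqq\{(u,u')\in\bbC^2\mid u+u'\in M\bbZ,\ |\mathrm{Re}(u-u')|<3M,\ |u|>u_1\}.
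\]
This is an open subset of a union of lines, on which we use the coordinate $u$. Note that $|u'-\bar u|<3M$ on $\cD$. A quantity is called \emph{moderate} if it is bounded by $|u|^{O(1)}$ uniformly on $\cD$.

\begin{Prop}\label{key}
If $u_1$ is large enough, the following hold.
\begin{enumerate}[\rm(1)]
\item $\cP$ and $\cP^{-1}$ are holomorphic and moderate on $\cD$.
\item $\cP(u,u')V^\pm_u(\bx)=V^\mp_{u'}(-\bx)$ as meromorphic functions of $(u,\bx)$, on each line $u+u'\in M\bbZ$.
\item $\cP(N,N')P_N=P_{N'}$ if $(N,N')\in\cD$ is a pair of positive integers prime to $M$.
\end{enumerate}
\end{Prop}

The model for this statement is the quotient $\Gamma(v)/\Gamma(v')$ on the lines $v+v'\in\bbZ$. Its zeros and poles are the integral points at which exactly one of $v,v'$ is positive. If $v'-\bar v$ is bounded, these occur only for bounded $v$, and at distance at least $1/4$ from them we have
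\begin{equation}\label{eq:gamma}
|\Gamma(v)/\Gamma(v')|^{\pm1}\le(2+|v|)^{O(1)}.
\end{equation}
This follows from Stirling's formula, after using $\Gamma(v)/\Gamma(v')=(-1)^{v+v'+1}\Gamma(1-v')/\Gamma(1-v)$ if $\mathrm{Re}\,v<0$.

\begin{proof}[Proof of Proposition \ref{key}]
Fix $(u,u')\in\cD$. A \emph{sheet} is a line $x+x'=n$ with $n\in\bbZ$, with coordinate $x$. We say that $(x,x')$ is \emph{near the diagonal} if $|x'-\bar x|$ is at most some constant, on which implied constants may depend. A point of a sheet is \emph{singular} if, for some $\beta\in\cB$, the numbers $x-\beta u$ and $x'-\beta u'$ are integers and exactly one of them is positive. Since their sum is always an integer, we have:
\begin{equation}\label{eq:between}
\text{if $(x,x')$ and $(x,x'+m)$ are non-singular, then $x'+j\notin\cB u'$ for $0\le j<m$.}
\end{equation}
Let $\chi$ be the $A/\fn$-valued function on the sheets whose component at $h\in\Sigma$ is
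\[
\prod_{\beta\in\cB}\Bigl(\frac{\Gamma(x-\beta u)}{\Gamma(x'-\beta u')}\Bigr)^{m_\beta}.
\]
It is holomorphic and invertible at the non-singular points. We shall lift it to an $A$-valued meromorphic function $\cY$ with the same property, such that
\begin{equation}\label{eq:Y}
\cY(x,x')=L(x'/u')\,\cY(x,x'+1).
\end{equation}
Note that $\chi$ satisfies \eqref{eq:Y} modulo $\fn$. Note also that, as $\fn$ is nilpotent, a moderate element of $A$ has a moderate inverse as soon as its class modulo $\fn$ does.

\smallskip
\emph{Step 1: an approximate solution at infinity.}
Put $Q\coloneqq uR_{\mathrm{ss}}-u'R_{\mathrm n}$, so that $e^{2\pi iQ}=e^{-2\pi iu'R}$. Near the diagonal and for $|x|\ge|u|$, choose $\log x'$ close to $\overline{\log x}$. Then
\[
J\coloneqq(x')^{-u'R}x^Q=\exp\bigl((u\log x-u'\log x')R_{\mathrm{ss}}-u'(\log x+\log x')R_{\mathrm n}\bigr)
\]
does not depend on the branch of $\log x$. Since $\mathrm{Re}(u\log x-u'\log x')=\mathrm{Re}(u-u')\log|x|+O(1)$, there is a constant $c_1$ with $\|J^{\pm1}\|\le|u|^{O(1)}|x|^{c_1}$. Fix an integer $K\ge2c_1+3$, and then a sufficiently large constant $\kappa$. For $|x|\ge|u|^\kappa$ put
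\[
\psi(x,x')\coloneqq G^K_{u'}(x')^{-1}\,J\,G^K_u(x).
\]
The coefficients of $G^K_u$ are rational in $u$, hence moderate. The function
$(1+1/x)^{uR}G^K_u(x+1)-G^K_u(x)L(x/u)$
is holomorphic and moderate for $|x|\ge|u|^2$, and it vanishes to order $K+2$ at infinity. By the Schwarz lemma it is $O(|u|^{O(1)}|x|^{-K-2})$. Applying this to $(u',x')$ and conjugating by $J$, we get
\begin{equation}\label{eq:psi}
L(x'/u')\psi(x,x'+1)=\psi(x,x')\bigl(1+O(|u|^{O(1)}|x|^{-3})\bigr).
\end{equation}
Moreover $\psi^{-1}\chi=1+O(|u|^{O(1)}|x|^{-3})$ in $A/\fn$. This is Stirling's expansion if $\mathrm{Re}\,x\ge0$. If $\mathrm{Re}\,x<0$, one first applies the reflection formula above. The resulting sign is $e^{\pi i(u+u')R}$, which agrees with our choice of logarithms.

\smallskip
\emph{Step 2: local solutions.}
Cover $\bbC$ by the discs $\Delta$ of radius $1/8$ with centres in $\frac1{10}\bbZ[i]$, and let $3\Delta$ be the concentric disc of radius $3/8$. Let $j_0\ge1$ be a constant. We attach a sheet to each $\Delta$. If $3\Delta$ contains a point $\beta u+j$ with $j\in\bbZ$ and $|j|\le j_0$, we take the sheet through $(\beta u+j,\beta u'+j)$. Such a point is unique for large $|u|$. Otherwise we take $n$ nearest to twice the real part of the centre.

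Over $3\Delta$ the chosen sheet is near the diagonal, with a bound independent of $j_0$. At a singular point near the diagonal, the integers $x-\beta u$ and $x'-\beta u'$ have bounded difference, so both are bounded. Hence, if $j_0$ is large enough, the chosen sheet has no singular point over $3\Delta$. In particular the points $(\beta u+j,\beta u'+j)$ with $j\in\{0,1\}$ are non-singular.

Choose a linear section $\iota\colon A/\fn\to A$ with $\iota(1)=1$. On the chosen sheet over $\Delta$, put $H_\Delta\coloneqq\iota(\chi)$ if $\Delta$ meets the disc $|x|\le|u|^\kappa$, and $H_\Delta\coloneqq\psi\,\iota(\psi^{-1}\chi)$ otherwise. Extend $H_\Delta$ to all sheets over $\Delta$ by \eqref{eq:Y}. It lifts $\chi$, and by \eqref{eq:between} it is holomorphic and invertible at the non-singular points. Therefore $H_\Delta^{-1}H_{\Delta'}$ is a holomorphic function of $x\in\Delta\cap\Delta'$ alone, with values in $1+\fn$. We claim that
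\begin{equation}\label{eq:cocycle}
H_\Delta^{-1}H_{\Delta'}=1+O\bigl(|u|^{O(1)}(1+|x|)^{-3}\bigr).
\end{equation}
The two chosen sheets are a bounded number of steps apart. For $|x|>|u|^\kappa+1$, the claim thus follows from Step 1. For the remaining $x$, it only says that the function is moderate. This follows from \eqref{eq:gamma}, together with \eqref{eq:between} applied over $3\Delta\cap3\Delta'$, which shows that the factors $L(x'/u')^{\pm1}$ joining the two sheets are evaluated at distance at least $1/4$ from $\cB u'$.

\smallskip
\emph{Step 3: gluing.}
Let $(\eta_\Delta)$ be a translation-invariant smooth partition of unity subordinate to the cover, and put $H\coloneqq\sum_\Delta\eta_\Delta H_\Delta$. By \eqref{eq:cocycle}, $\omega\coloneqq H^{-1}\partial H/\partial\bar x$ is a smooth $\fn$-valued function of $x\in\bbC$, of size $O(|u|^{O(1)}(1+|x|)^{-3})$. Define
\[
\Xi_0\coloneqq1,\qquad\Xi_{j+1}(x)\coloneqq-\frac1\pi\int_{\bbC}\frac{\omega(w)\Xi_j(w)}{x-w}\,d^2w,\qquad\Xi\coloneqq\sum_{j<d}\Xi_j .
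\]
Since $\fn^d=0$, we have $\partial\Xi/\partial\bar x=-\omega\Xi$. Also $\Xi=1+O(|u|^{O(1)}(1+|x|)^{-1})$. Thus $\cY\coloneqq H\Xi$ lifts $\chi$, satisfies \eqref{eq:Y}, and is holomorphic and invertible at the non-singular points. Near the diagonal,
\begin{equation}\label{eq:Yinf}
\cY=\psi\cdot(1+O(1/x))\qquad(x\to\infty,\ u\text{ fixed}),
\end{equation}
and $\cY^{\pm1}$ is moderate over the circles $|x-\beta u-j|=1/2$ for $\beta\in\cB$ and $j\in\{0,1\}$. By the maximum principle, $\cY(1,1)^{\pm1}$ and $\cY(u,u')^{\pm1}$ are moderate. If $(u,u')$ moves slightly in $\cD$ and all choices are kept fixed, then $\cY$ varies holomorphically.

\smallskip
\emph{Step 4: the equation in $x$.}
By \eqref{eq:Y}, the function $\tilde L(x)\coloneqq\cY(x,x')^{-1}\cY(x+1,x')$ does not depend on the sheet. If $x\notin\cB u$, then $(x,x')$ is singular exactly when $(x+1,x')$ is, so $\tilde L$ is holomorphic at $x$. On the sheet through $(\beta u,\beta u')$ we have
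\[
\tilde L(x)=\cY(x,x')^{-1}L(x'/u')\,\cY(x+1,x'+1),
\]
so the pole at $\beta u$ has order at most $D$. By \eqref{eq:Yinf}, $\tilde L(x)\to1$ at infinity. Finally, $\tilde L(x)\equiv L(x/u)\bmod\fn$ by the definition of $\chi$. It follows that $\tilde L(uy)=1+\sum\tilde T_{\beta,k}(y-\beta)^{-k}$ with $\tilde T_{\beta,k}\equiv T_{\beta,k}\bmod\fn$. Hence $T_{\beta,k}\mapsto\tilde T_{\beta,k}$ defines an algebra endomorphism $\phi$ of $A$. It is moderate by Cauchy's formula on the circles of Step 3. So
\[
\cP_0(e)\coloneqq\cY(1,1)\,\phi(e)\,\cY(u,u')^{-1}\qquad(e\in A)
\]
is moderate, and it is locally holomorphic in $u$.

If $(u,u')=(N,N')$ is as in (3), we iterate the two difference equations from $(1,1)$ to $(N,N')$. All factors are holomorphic, and we obtain $\cY(1,1)\phi(P_N)=P_{N'}\cY(N,N')$. That is, $\cP_0(P_N)=P_{N'}$.

\smallskip
\emph{Step 5: comparison with the canonical solutions.}
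Assume $u\notin\bbR$. The functions
\[
\tilde F(x)\coloneqq F_{u'}(x')\cY(x,x'),\qquad\tilde B(x)\coloneqq B^-_{u'}(x')\cY(x,x')
\]
do not depend on the sheet, and they solve $Y(x+1)=Y(x)\tilde L(x)$. By \eqref{eq:Yinf} and the choice of $K$, they equal $x^Q(1+O(1/x))$ in right and left half-planes respectively, with $|\arg x-\pi|<\pi$ in the second case. Cauchy's estimate then gives $\tilde L(x)=1+Q/x+O(x^{-2})$, so $u\phi(R)=Q$.

Thus $\phi(F_u)$ and $\phi(B^+_u)$ are solutions with the same two asymptotic forms. The quotients $c_F\coloneqq\tilde F\phi(F_u)^{-1}$ and $c_B\coloneqq\tilde B\phi(B_u^+)^{-1}$ are periodic, and they are holomorphic of polynomial growth in a half-plane. Hence they are constant, and
\[
C^-_{u'}(-x)=c_B\,\phi(C^+_u(x))\,c_F^{-1}.
\]
Let $x\to\pm i\infty$ and use \eqref{eq:limits}. We find that $c_B=c_F$ and that $c_F$ commutes with $e^{2\pi iQ}$. Since $u\notin\bbR$, no two eigenvalues of $Q$ differ by a non-zero integer, so $Q$ is a polynomial in $e^{2\pi iQ}$. Therefore $c_F=x^{-Q}c_Fx^Q$, and the right side tends to $1$ as $x\to+\infty$. So $c_F=c_B=1$. Using also $\phi(e^{2\pi iuR})=e^{-2\pi iu'R}$, we obtain
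\[
\phi(F_u(x))=F_{u'}(x')\cY(x,x'),\qquad\phi(B^\pm_u(x))=B^\mp_{u'}(x')\cY(x,x'),\qquad\phi(C^\pm_u(x))=C^\mp_{u'}(-x).
\]
Evaluating the first at $(1,1)$ and the second at $(u,u')$ gives $\cP_0V^\pm_u(\bx)=V^\mp_{u'}(-\bx)$.

Hence $\cP_0=\cP$ for generic $u$, and so for all $u$ by local holomorphy. This proves (3) and the assertion on $\cP$ in (1), and (2) follows by analytic continuation. Finally, (2) shows that $\cP(u,u')^{-1}=\cP(u',u)$, which completes (1) after enlarging $u_1$.
\end{proof}

\section{$(s,t)$-adic transfer theorem}\label{sec:transfer}
\subsection{Proof for arithmetic progressions}
\begin{Thm}\label{span}
For any data as in Section \ref{subsec:A}, we have $\varpi(\Psi^{\fm}_u)\in(E_1\otimes\oH)\jump{u}$.
\end{Thm}

We need two lemmas. Both rest on the fact that a meromorphic function on $\bbC$ which is holomorphic and polynomially bounded outside a disc is rational.

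\begin{Lem}\label{shift}
The function $\cL(u)\coloneqq\bV^+(u+M)\bV^+(u)^{-1}$ is rational. It satisfies $\cL(N)P_N=P_{N+M}$ for all large $N$ prime to $M$, and it preserves each $E_c$.
\end{Lem}
\begin{proof}
Given $u$ with $|u|$ large, choose $u'$ with $u+u'\in M\bbZ$ and $|\mathrm{Re}(u-u')|\le M$. Then $(u,u')$ and $(u+M,u')$ lie in $\cD$, and $\cL(u)=\cP(u+M,u')^{-1}\cP(u,u')$. So the first two assertions follow from Proposition \ref{key} (1) and (3). For the last, apply Lemma \ref{graded} to $\mu\circ\cL(u)$, where $\mu$ is any linear form vanishing on $E_c$.
\end{proof}

\begin{Lem}\label{stable}
The function $\cP(u,-u)$ is holomorphic at $u=0$ with value $1$. It satisfies $\cP(u,-u)\circ\varpi\circ\sv_u=\varpi$ on $\fI\jump{u}$, and it preserves $E_1$.
\end{Lem}
\begin{proof}
Proposition \ref{key} (2) gives $\cP(u,-u)I^+_u(\bk)=I^-_{-u}(\bk)$ for small $u\neq0$. Since the $\Lambda_{\bk}$ span $A$, the first assertion follows from Lemma \ref{taylor}. That lemma also gives
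\[
\cP(u,-u)\circ\varpi\circ\theta^+_u=\varpi\circ\theta^-_{-u}
\]
on the words $X_{\bk}X_1$. This extends to all of $\fI\jump{u}$, because $\varpi(X_0v)=0$ and $\varpi(vX_0)=\varpi(v)$. By \eqref{eq:sv} we have $\theta^+_u=\sv_u\circ\theta^-_{-u}$. As $\theta^-_{-u}$ is bijective, the second assertion follows.

Let $c=\pm1$ and $k=\dim E_c$, and let $w$ span $\bigwedge^kE_c$. By Lemma \ref{shift}, $\bigwedge^k\cL(u)$ multiplies $w$ by a non-zero rational function, which we write as $r(u)=e^{M\rho}\prod_\alpha((u-\alpha)/M)^{n_\alpha}$. On the lines $u+u'\in M\bbZ$, put
\[
\gamma(u,u')\coloneqq e^{\rho u-\bar\rho u'}\prod_\alpha\biggl(\frac{\Gamma((u-\alpha)/M)}{\Gamma((u'+\alpha)/M)}\biggr)^{n_\alpha},\qquad v\coloneqq\gamma(u,u')\cdot\bigl({\textstyle\bigwedge^k}\cP(u,u')\bigr)w.
\]
We have $\gamma(u+M,u')=r(u)\gamma(u,u')$ and $\cP(u+M,u')=\cP(u,u')\cL(u)^{-1}$. So $v$ is unchanged under $u\mapsto u+M$, and it is a non-zero meromorphic function of $u'\in\bbC$ alone. By \eqref{eq:gamma} and Proposition \ref{key} (1), it is holomorphic and moderate on $\cD$. Every $u'$ of large modulus occurs in $\cD$, so $v(u')$ is rational.

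Proposition \ref{key} (3) shows that $v(N')\wedge P_{N'}=0$ for all large $N'\equiv-c\bmod M$. By Lemma \ref{graded}, $v(u')\wedge E_{-c}=0$. This means that $E_{-c}\subset\cP(u,-u)E_c$ for generic $u$. Letting $u\to0$ gives $E_{-c}\subset E_c$ for both signs of $c$. Hence $E_{-1}=E_1=\cP(u,-u)E_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
Let $U'$ consist of those $g\in U$ for which $g_u$ preserves $\varpi^{-1}(E_1)\jump{u}$. This is a closed subgroup defined over $\bbQ$. It is graded, because the grading acts by rescaling $u$. By Lemma \ref{stable}, $\sv\in U'(\bbR)$. By (U3), the image of $U'$ in the abelianization of $U$ is a graded subgroup containing a point none of whose coordinates vanishes. The weights in (U2) are distinct, so this image is the whole abelianization. As $U$ is pro-unipotent, $U'=U$.

Now $\varpi(X_1)=1=P_1\in E_1$. Hence $\varpi(g_uX_1)$ has coefficients in $E_1$ for every $g\in U$. By (U1), this is the assertion.
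\end{proof}

\subsection{Proof for primes}
To pass from primes to a progression we use three known results.
\begin{enumerate}[(a)]
\item (Formal classification \cite[Chapter 6]{PS}.) Let $\cM$ be a finite-dimensional $\bbC(n)$-space with a bijection $\tau$ that is semilinear for $n\mapsto n+1$. Over some field $\bbC(\!(n^{-1/e})\!)$, it is a direct sum of $\tau$-stable subspaces, on each of which $\tau$ has matrix $\rho n^\kappa(1+O(n^{-1/e}))$ in some basis, with $\rho\in\bbC^\times$ and $\kappa\in e^{-1}\bbZ$.
\item (Schmidt \cite{Sc}.) Let $q_i$ be non-zero polynomials, and let $\rho_i\in\bbC^\times$ be such that no $\rho_i/\rho_j$ with $i\ne j$ is a root of unity. Then the number of integers $h$ with $\sum_iq_i(h)\rho_i^h=0$ is bounded in terms of $\sum_i(1+\deg q_i)$ alone.
\item (Maynard--Tao; see \cite[Theorem 3.1]{M}.) For all $k,q\ge1$ there are integers $0\le h_1<\dots<h_k$ such that $1+q(n+h_1),\dots,1+q(n+h_k)$ are all prime for infinitely many $n$.
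\end{enumerate}

\begin{Lem}\label{primes}
Let $(b_n)$ be a complex sequence that satisfies, for large $n$, a non-trivial linear recurrence with polynomial coefficients. Suppose that $b_n=0$ whenever $1+Mn$ is a large prime. Then there is $m\ge1$ such that $b_{mn}=0$ for all large $n$.
\end{Lem}
\begin{proof}
Identify sequences that agree for large $n$. Let $\tau$ be the shift, and let $\cM$ be the $\bbC(n)$-span of the $\tau^hb$ with $h\ge0$. Apply (a), choose $m$ divisible by the orders of all roots of unity among the quotients of the $\rho$'s, and merge summands. We obtain a decomposition $\bigoplus_i\cM_i$ with $\tau^m=\rho_in^{\kappa_i}(1+\delta_i)$ on $\cM_i$. Here $\delta_i$ is a $\bbC$-linear operator that raises the order of vanishing at $n=\infty$ by at least $1/e$. Moreover, $\rho_i/\rho_j$ is not a root of unity if $i\ne j$ and $\kappa_i=\kappa_j$.

Write $b=\sum_ib^{(i)}$ accordingly. Since $\delta_i^jb^{(i)}\to0$, there is $j_1$ such that each $\delta_i^jb^{(i)}$ with $j\ge j_1$ is a combination of those with $j<j_1$, with coefficients in $O(n^{-1/e})$. For any linear form $\mu$ on $\cM$ and any $h\geq0$,
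\[
\mu(\tau^{mh}b^{(i)})=\rho_i^hn^{\kappa_ih}\bigl(1+O(n^{-1})\bigr)\sum_j\binom hj\mu(\delta_i^jb^{(i)}).
\]
Either this vanishes for all $h$, or it equals $n^{\kappa_ih+v_i}(q_i(h)\rho_i^h+O(n^{-1/e}))$, where $v_i$ does not depend on $h$ and $q_i\neq0$ is a polynomial of degree less than $j_1$.

Among the $i$ of the second kind with a given value of $\kappa_i$, keep those with $v_i$ maximal. By (b), the sum of their $q_i(h)\rho_i^h$ vanishes for a bounded number of $h$. The leading exponents belonging to different values of $\kappa_i$ also coincide only for a bounded number of $h$. So there is $k$, independent of $\mu$, such that $\mu(\tau^{mh}b)$ vanishes for all $h\ge0$ once it vanishes for $k$ values of $h$. In other words, any $k$ of the sequences $\tau^{mh}b$ span all of them over $\bbC(n)$.

By (c) with $q=mM$, there are $h_1,\dots,h_k$ such that $b_{n+mh_1}=\dots=b_{n+mh_k}=0$ for infinitely many $n\in m\bbZ$. Hence $b_{n+mh}=0$ for $0\le h\le\dim\cM$ and for arbitrarily large $n\in m\bbZ$. A linear dependence among these $\tau^{mh}b$ is a recurrence, which propagates the vanishing to all larger multiples of $m$.
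\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)}$\Rightarrow${\rm(ii)}]
Fix $a\in\bbZ$, and assume that $S_p(W)|_{s=ap}=0$ for all large primes $p$. Take $\lambda(u)$ as in Lemma \ref{reduction}. By Lemma \ref{shift}, the shifts of $b_n\coloneqq\lambda(1+Mn)P_{1+Mn}$ lie in the $\bbC(n)$-span of the coordinates of $P_{1+Mn}$. So Lemma \ref{primes} applies. After replacing $M$ by a multiple, we have $\lambda(N)P_N=0$ for all large $N\equiv1\bmod M$. By Lemma \ref{graded}, $\lambda(u)$ vanishes on $E_1$. Theorem \ref{span} now gives $\zeta^{au,(a+1)u}_{\fm}(W)=0$.

If (i) holds in $\bbQ(s)$, this applies to every $a$. Each homogeneous component of $\zeta^{s,t}_{\fm}(W)$ then vanishes on infinitely many lines, so it is zero.
\end{proof}

\section{$(s,t)$-adic shuffle relation, duality and cyclic sum formula}\label{sec:app}
We first prove Corollary \ref{poly}. The harmonic product $\ast$ on $\fH^1$ is the product for which all the maps \eqref{eq:qsym} are multiplicative. The module $\fR$ is spanned by the entries of $\sum_n[\mathbf L-1]^n$, where $\mathbf L(x)$ runs over the upper triangular matrices with ratios on the diagonal and elements of $\cF$ above it. Such matrices are closed under Kronecker products, so $\fR$ is closed under $\ast$. Both $S_p$ and $\zeta^{s,t}_{\hcS}$ are multiplicative for $\ast$, the latter by \cite[Theorem 1.2]{HK}. So Corollary \ref{poly} follows from Theorem \ref{main}.

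We now verify condition (i) for the three linear families of \cite{HK}. The shuffle relation and the cyclic sum formula are taken in the forms of \cite[Theorems 4.1 and 6.1]{HK}, modulo $\zeta(2)$.

\subsection{Shuffle relation}
Write $z_k=e_1e_0^{k-1}$ and $w\sh_sw'\coloneqq(1-e_0s)\bigl(w\sh(1-e_0s)^{-1}w'\bigr)$. Let $\hat w$ be obtained from $w$ by $z_j\mapsto[(x-s)^{-j}]$. Then $z_{\bl}\sh_s1=\hat z_{\bl}$ and $z_{\bl}\sh_se_1w'=\sum_{z_{\bl}=w_1w_2}\hat w_1e_1(w_2\sh w')$. So $z_{\bl}\sh_sz_{\bk}\in\fR$.

Put $\Li^s(z_{\bk})\coloneqq\sum_{s=x_0<x_1<\dots<x_r}x_1^{-k_1}\cdots x_r^{-k_r}q^{x_r}$. This is the regularized iterated integral of $(1-e_0s)^{-1}z_{\bk}$ from $0$ to $q$, with $e_0=dq/q$ and $e_1=dq/(1-q)$. Hence $\Li^s(z_{\bl}\sh_sz_{\bk})=\Li^0(z_{\bl})\Li^s(z_{\bk})$. Adding the coefficients of $q^x$ for $x<t$, we get, for $\bl=(l_1,\dots,l_m)$,
\[
S_N(z_{\bl}\sh_sz_{\bk})=S_N\bigl(z_{\bk}[(t-x)^{-l_m}]\cdots[(t-x)^{-l_1}]\bigr).
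\]
By Theorem \ref{main} the same holds with $\zeta^{s,t}_{\hcS}$ in place of $S_N$. This is the $(s,t)$-adic shuffle relation.

\subsection{Duality}
Let $z_{\bk}^\star$ be the sum of the words obtained from $\bk$ by replacing some commas by plus signs. Its truncated sum runs over $s<x_1\le\dots\le x_r<t$. Put $W_{\bk}\coloneqq\sum_{m,n\ge0}(z_1^mz_{\bk}z_1^n)^\star s^mt^n$ for $\bk$ non-empty. Summing the geometric series in \eqref{eq:qsym} shows that $W_{\bk}\in\fR$ and
\[
S_N(W_{\bk})=\sum_{s<x_1\le\dots\le x_r<t}\Bigl(\prod_{s<y\le x_1}\frac y{y-s}\Bigr)\frac1{x_1^{k_1}\cdots x_r^{k_r}}\Bigl(\prod_{x_r\le y<t}\frac y{y-t}\Bigr).
\]
Let $s$ be a positive integer, and put $\xi\coloneqq q/(1-q)$ and $\eta_j\coloneqq\xi^jd\xi/\xi-q^jdq/q$. The first product above is the coefficient of $q^{x_1}dq/q$ in $\eta_s$. The last is $\Res_{q=0}q^{x_r}\eta_{-t}$, and this residue vanishes for $x_r\ge t$. So
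\[
S_N(W_{\bk})=\Res_{q=0}\ \eta_{-t}\int_0\omega_{\wt(\bk)-1}\cdots\int_0\omega_1\int_0\eta_s .
\]
Here we write each $k_i$ as $1+\dots+1$, and $\omega_j$ is $dq/q$ or $d\xi/\xi$ according as the $j$-th separator is a plus sign or a comma. The dual index $\bk^\vee$ is obtained by exchanging the two kinds of separators.

The change of coordinate $q\mapsto q/(q-1)$ sends $(q,\xi)$ to $(-\xi,-q)$. It exchanges the two forms and multiplies $\eta_j$ by $(-1)^{j+1}$. Thus $S_N(W_{\bk})=(-1)^NS_N(W_{\bk^\vee})$ for all positive integers $s$, and hence in $\bbQ(s)$. Theorem \ref{main} gives $\zeta^{s,t}_{\hcS}(W_{\bk})=-\zeta^{s,t}_{\hcS}(W_{\bk^\vee})$, which is the $(s,t)$-adic duality.

\subsection{Cyclic sum formula}
Put $\zeta^{s,t,\star}_{\hcS}(\bk)\coloneqq\zeta^{s,t}_{\hcS}(z^\star_{\bk})$, and let $\rot(\bk)$ be the multiset of the $r$ cyclic rotations of $\bk$. The hypothesis $\wt(\bk)>r$ of \cite{HK} is not needed here.

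\begin{Cor}\label{csf}
For every non-empty index $\bk$ of weight $k$,
\begin{multline*}
\sum_{(v,\bl)\in\rot(\bk)}\sum_{j=0}^{v-1}\zeta^{s,t,\star}_{\hcS}(j+1,\bl,v-j)\\
=k\zeta^{s,t}_{\hcS}(k+1)+\sum_{\bl\in\rot(\bk)}\sum_{j\ge0}\Bigl(\zeta^{s,t,\star}_{\hcS}(j+1,\bl)t^j+\zeta^{s,t,\star}_{\hcS}(\bl,j+1)s^j\Bigr).
\end{multline*}
\end{Cor}
\begin{proof}
Since $\sum_jz_{j+1}t^j=[(x-t)^{-1}]$, both sides come from $\fR$, and we compare the truncated sums. On the left, let $x\le y$ be the outer variables. The terms with $x=y$ contribute $kS_N(z_{k+1})$. For $x<y$ we have $\sum_jx^{-j-1}y^{j-v}=(x^{-v}-y^{-v})/(y-x)$. After regrouping the rotations, the rest of the left side is the sum over $\bl\in\rot(\bk)$ and $s<x_1\le\dots\le x_r<t$ of $\prod_ix_i^{-l_i}$ times
\[
\sum_{\substack{x_r\le y<t\\y\ne x_1}}\frac1{y-x_1}-\sum_{\substack{s<x\le x_1\\x\ne x_r}}\frac1{x_r-x}
=\sum_{n=1}^{t-x_1-1}\frac1n-\sum_{n=1}^{x_r-s-1}\frac1n
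=\sum_{s<x\le x_1}\frac1{x-t}+\sum_{x_r\le y<t}\frac1{y-s}.
\]
The last expression gives the rest of the right side.
\end{proof}

\begin{Rem}
For $\bk=(1)$ and $s=t=0$, Corollary \ref{csf} says that $\zeta^{0,0}_{\hcS}(z_1^2+2z_2)=0$. Before reduction, the sum \eqref{eq:def} gives $4\zeta(2)$ here, or $3\zeta(2)$ with harmonic regularization. So the reduction modulo $\zeta(2)$ cannot be removed from Theorem \ref{main}.
\end{Rem}

\subsection{Further relations}
Known finite identities can now be transferred without further argument. One example is the formula of Maesaka--Seki--Watanabe \cite{MSW}, which rewrites a multiple harmonic sum as a nested sum of factors $1/n$ and $1/(N-n)$. By Theorem \ref{main} with $a=0$, it holds for $t$-adic SMZVs when $1/(N-n)$ is read as $[(t-x)^{-1}]$.

For an example with products of binomial coefficients, take the two classical expressions of the Ap\'ery numbers for $\zeta(2)$:
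\[
\sum_j\binom nj^2\binom{n+j}j=\sum_j(-1)^{n-j}\binom nj\binom{n+j}j^2.
\]
Put $n=N-1$. For $j\ge1$ we have $\binom nj=(-1)^j\prod_{0<y\le j}(1-N/y)$ and $\binom{n+j}j=\frac Nj\prod_{0<y<j}(1+N/y)$. For odd $N$, we subtract $1$ from both sides and divide by $N$. Theorem \ref{main} then yields
\[
\zeta^{0,t}_{\hcS}\Bigl(\frac1{1+tz_1+t^2z_2-t^3z_3}(z_1-2tz_2+t^2z_3)\Bigr)=\zeta^{0,t}_{\hcS}\Bigl(\frac1{1-tz_1+t^2z_2+t^3z_3}(tz_2-t^2z_3)\Bigr).
\]
Both sides begin with $5\zeta(3)t^2$.

\section{Finite analogue}\label{sec:finite}
For each prime $p$ there is a $\bbQ$-algebra homomorphism $\per_p\colon\oH\to\bbQ_p$, whose values are Deligne's $p$-adic MZVs. We normalize it as in \cite[\S2]{R}. For every index $\bk$, the theorems of Chatzistamatiou \cite{C} and Jarossay \cite{J} state respectively that
\begin{gather}
p^{\wt(\bk)}\per_p(\zeta^{\fm}(\bk))\in\sum_{j\ge\wt(\bk)}\frac{p^j}{j!}\bbZ_p,\label{eq:int}\\
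\sum_{0<n_1<\dots<n_r<p}n_1^{-k_1}\cdots n_r^{-k_r}=\per_p\bigl(\zeta^{0,u}_{\fm}(\bk)\bigr)\big|_{u=p}.\label{eq:jar}
\end{gather}
The second formula was conjectured by Akagi--Hirose--Yasuda, who also announced a proof of the first.

\begin{proof}[Proof of Theorem \ref{main}, {\rm(ii)}$\Rightarrow${\rm(i)}]
Let $p$ be an odd prime dividing no denominator of the rational numbers used to write $W$, and let $a\in\bbZ$. In the representations used in the proof of Lemma \ref{reduction}, all $\Lambda_k$ are $p$-integral matrices. In these representations,
\[
P_p=\sum_{\bk}p^{\wt(\bk)}\Bigl(\sum_{0<n_1<\dots<n_r<p}n_1^{-k_1}\cdots n_r^{-k_r}\Bigr)\Lambda_{\bk}
\]
converges $p$-adically. Insert \eqref{eq:jar}. By \eqref{eq:def} and \eqref{eq:int}, the term coming from $\bk$ and $u^n$ has valuation at least $(\wt(\bk)+n)/2$. So we may regroup the terms by $\wt(\bk)+n$. With \eqref{eq:varpi} and Lemma \ref{reduction}, this gives
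\[
S_p(W)|_{s=ap}=\per_p\bigl(\zeta^{au,(a+1)u}_{\fm}(W)\bigr)\big|_{u=p}.
\]
This proves the implication for fixed $a$. The excluded primes do not depend on $a$. So if $\zeta^{s,t}_{\fm}(W)=0$, the rational function $S_p(W)$ has infinitely many zeros, and it vanishes.
\end{proof}

Finally, let $\hcA\coloneqq\varprojlim_n\bigl(\prod_p\bbZ/p^n\bbZ\bigr)/\bigl(\bigoplus_p\bbZ/p^n\bbZ\bigr)$, and let $\ilp\in\hcA$ be the class of $(p)_p$. Following \cite[\S7]{HK}, let $\zeta_{\hcA}(\bk;a)\in\hcA$ be the class of the sums $\sum_{ap<n_1<\dots<n_r<(a+1)p}n_1^{-k_1}\cdots n_r^{-k_r}$. For $W=\sum_{\bk}c_{\bk}(s,t)z_{\bk}\in\fR$, the expansion \eqref{eq:qsym} shows that $(S_p(W)|_{s=ap})_p$ represents the element
\[
\sum_{\bk}c_{\bk}(a\ilp,(a+1)\ilp)\,\zeta_{\hcA}(\bk;a).
\]
Under the refined Kaneko--Zagier conjecture, this element corresponds to $\zeta^{au,(a+1)u}_{\hcS}(W)$ \cite[Theorem 7.2]{HK}. Theorem \ref{main} gives the following unconditional form of that correspondence.

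\begin{Cor}
Fix $a\in\bbZ$. The assignment
\[
\bigl(S_p(W)|_{s=ap}\bigr)_p\longmapsto\zeta^{au,(a+1)u}_{\fm}(W)\qquad(W\in\fR)
\]
is a well-defined injective linear map from a subspace of $\bigl(\prod_p\bbQ\bigr)/\bigl(\bigoplus_p\bbQ\bigr)$ to $\oH\jump{u}$.
\end{Cor}

\begin{Rem}
This does not prove the refined Kaneko--Zagier conjecture. Our hypothesis is an equality of rational numbers, whereas the conjecture concerns congruences. The conjecture also predicts a transfer theorem for products of non-triangular matrices, and for ratios such as $1+t^2/x^2$ that do not split over $\bbQ$. Our proof does not cover these cases, since Proposition \ref{key} uses both the nilpotence of $\fn$ and the condition $M\cB\subset\bbZ$.
\end{Rem}

\end{document}
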